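\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\rd}{\partial}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Generalized string equations for double Hurwitz\\
numbers at finite Planck constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tau function of double Hurwitz numbers satisfies generalized string
equations whose classical limit is known order by order in the Planck
constant $\hbar$. We study these equations at finite imaginary $\hbar$,
which is where the tau function converges. Their solution is shown to be
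dominated, term by term, by the classical one. The tau function has no
zeros in the whole domain of convergence of the classical solution, and
the genus expansion is an asymptotic expansion there, with a factorial
bound on the remainder. The domain and the order of the factorial are both
optimal. The zero-free domain and the expansion are obtained for all
absolutely monotone weights as well. For arbitrary non-negative values of
finitely many time variables, the double scaling limit at the boundary of
the domain exists in a half plane, and is given by the tritronqu\'ee
solution of the first Painlev\'e equation.
\end{abstract}

\section{Introduction}

Double Hurwitz numbers enumerate coverings of the Riemann sphere with two
arbitrary ramification profiles and simple branching elsewhere. Okounkov
\cite{Okounkov} identified their generating function $Z$ with a tau
function of the Toda hierarchy. Takasaki \cite{T12} proved that its Lax
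and Orlov-Schulman operators obey the generalized string equations
\begin{equation}
  L = e^{-\hbar/2}\bar{L}e^{\bar{M}},\qquad
  \bar{L}^{-1} = e^{\hbar/2}L^{-1}e^{M},
\label{str-eq}
\end{equation}
where two parameters $\beta,Q$ have been scaled away. He also derived the
genus expansion $\hbar^2\log Z = \sum_g\hbar^{2g}F_g$ as a formal series
in $\hbar$, and solved the classical limit of (\ref{str-eq}) by power
series in the time variables $\bst,\bar{\bst}$.

Much has been learned since then. The equations have a logarithmic form
\cite{T18}, and the Taylor coefficients of $F_0$ obey explicit recursions
\cite{NZ}. The higher genus terms are governed by topological recursion,
also for weighted Hurwitz numbers \cite{BCCG,BDKS}. They converge in some
neighbourhood of the origin independent of $g$ \cite{BCCG,GGN}, and the
output of topological recursion grows at most like $(2g)!$ \cite{BEG}. In
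the other direction, the dependence on the genus at fixed degree is well
understood \cite{Johnson,DYZ,DHR,ALR}. All these results fix either the
genus or the degree. They do not say whether the function $Z$ itself has a
classical limit. The difficulty is that $Z$ converges only for imaginary
$\hbar$, where it is an oscillating sum that might vanish anywhere.

Our aim is to establish this limit on the largest possible domain. Let
$\calD$ be the domain of absolute convergence of $F_0$. We show that
(\ref{str-eq}) has a convergent solution on $\calD$ for {\it every}
imaginary $\hbar$, that $Z$ does not vanish there, and that
\[
  \Bigl|\hbar^2\log Z - \sum_{g<N}\hbar^{2g}F_g\Bigr|
  \le C^{2N+1}(2N)!\,|\hbar|^{2N},\qquad N = 0,1,2,\dots,
\]
on compact subsets of $\calD$ (Theorems \ref{thm-main} and
\ref{thm-str}). The domain is described explicitly by solvability of the
classical string equations. It cannot be enlarged, because zeros of $Z$
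converge to its boundary, and $(2N)!$ cannot be replaced by a smaller
power of the factorial (Theorem \ref{thm-opt} and Section 5.4). The
results on the zeros and the expansion hold for any weight that is the
Laplace transform of a positive measure on $[0,\infty)$. This includes
monotone and mixed Hurwitz numbers.

The reason is a positivity property. Each Taylor coefficient of
$\hbar^2\log Z$, and of the solution of (\ref{str-eq}), is the Laplace
transform in $\hbar$ of a positive measure. On the imaginary axis it is
therefore bounded by its value at $\hbar=0$. For $\log Z$ we obtain this
by adapting Johnson's commutation algorithm \cite{Johnson}. For the Lax
operators we expand the logarithmic equations of \cite{T18} into iterated
integrals.

The same bounds reach the boundary of $\calD$. For non-negative times we
prove that, at distance $|\hbar|^{4/5}$ from the critical point, the
second derivative of the free energy converges to the tritronqu\'ee
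solution of Painlev\'e I (Theorem \ref{thm-PI}). For simple Hurwitz
numbers this equation was found at the level of the genus expansion by
Caporaso et al.\ \cite{CGMPS}. Convergence to the tritronqu\'ee solution
is an instance of the universality conjectured by Dubrovin, Grava and
Klein \cite{DGK}. Painlev\'e I limits were proved for other models by
Riemann-Hilbert analysis, e.g.\ in \cite{BT,BD}. Our proof uses only
positivity and normal families.

Some questions are left open. We treat the double scaling limit only in
the half plane that corresponds to $\calD$, so we do not match individual
zeros of $Z$ with poles of the Painlev\'e transcendent. We do not discuss
Borel summability. Nor do we consider the unitary matrix integrals studied
by Novak \cite{Novak}, in which $\hbar$ is real and the sum over
partitions is truncated.

The plan of the paper is the following. Section 2 introduces the
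generating functions. Section 3 proves the positivity of their
coefficients, and Section 4 deduces the classical limit of the tau
function. Section 5 solves the generalized string equations at finite
$\hbar$. Section 6 deals with the critical point.

\section{Generating functions of Hurwitz numbers}

\subsection{Tau function and free energy}

Throughout, $\bst = (t_1,\dots,t_K,0,\dots)$ and
$\bar{\bst} = (\bar{t}_1,\dots,\bar{t}_K,0,\dots)$, where $K$ is arbitrary
but fixed. The bar does not mean complex conjugation. Let
$s_\lambda[\bst]$ be the Schur function with power sums $p_k = kt_k$. The
hypergeometric tau function \cite{OS,GPH} with weight $G$ is
\begin{equation}
  Z = \sum_\lambda G_\lambda\,
      s_\lambda[\bst/\hbar]\,s_\lambda[\bar{\bst}/\hbar],\qquad
  G_\lambda = \prod_{(i,j)\in\lambda}G(s+(j-i)\hbar).
\label{Z}
\end{equation}
The free energy is, to begin with, the formal power series
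\[
  F = \hbar^2\log Z
    = \sum_{|\mu|=|\nu|\ge1}F_{\mu\nu}(s,\hbar)\,t_\mu\bar{t}_\nu,
  \qquad t_\mu = t_{\mu_1}t_{\mu_2}\cdots.
\]
It is even in $\hbar$, as one sees by transposing $\lambda$. We write
$F_g$ and $F_{g,\mu\nu}(s)$ for the coefficients of $\hbar^{2g}$, and a
prime for $\rd_s$.

We call $G(s) = e^s$ the {\it Hurwitz weight}. In this case
\[
  F_{g,\mu\nu}(s) = e^{ds}\prod_i\mu_i\prod_j\nu_j\cdot
  \frac{H_g(\mu,\nu)}{(2g-2+n)!},\qquad
  d = |\mu|,\quad n = \ell(\mu)+\ell(\nu),
\]
where $H_g(\mu,\nu)$ is the connected double Hurwitz number of genus $g$.
The function $Z_{\hbar\beta,Q}[\hbar^{-1}\bst,\hbar^{-1}\bar{\bst}]$ of
\cite{T12} is recovered by the substitution
$(\hbar,e^s,\bst,\bar{\bst})\to(\beta\hbar,Q,\beta\bst,-\beta\bar{\bst})$.
Imaginary $\hbar$ thus covers a real Planck constant with imaginary
$\beta$.

\subsection{Admissible weights and convergence}

A weight is called {\it admissible} if
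\[
  G(s) = \int_{[0,\infty)}e^{s\xi}\rho(d\xi),\qquad \re s < s_*,
\]
for a positive measure $\rho$ and some $s_*\le\infty$. By Bernstein's
theorem these are the absolutely monotone functions on a half line.
Examples are $e^{\beta s}\prod_j(1-c_js)^{-a_j}$ with $\beta,c_j,a_j\ge0$.
The weight $(1-s)^{-1}$ gives monotone Hurwitz numbers.

Let $G$ be admissible and $\hbar\in i\RR\setminus\{0\}$. Then
$|G_\lambda|\le G(\re s)^{|\lambda|}$. The Cauchy-Schwarz inequality and
the Cauchy identity show that (\ref{Z}) converges absolutely, is entire in
the times, and satisfies
\begin{equation}
  |\hbar|^2\log|Z| \le
  \frac12\sum_k kG(\re s)^k\bigl(|t_k|^2+|\bar{t}_k|^2\bigr).
\label{Z-bound}
\end{equation}
For the Hurwitz weight no other $\hbar$ is possible. If only $t_1$ and
$\bar{t}_1$ are non-zero, the terms $\lambda = (d),(1^d)$ are
$e^{\pm\hbar d(d-1)/2}(e^st_1\bar{t}_1/\hbar^2)^d/d!^2$, and they are
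unbounded when $\re\hbar\ne0$.

\section{Positivity of connected correlators}

\subsection{Fermion bilinears}

Put $\varsigma(z) = e^{z/2}-e^{-z/2}$ and $S(z) = \varsigma(z)/z$. On the
charge zero Fock space with basis $|\lambda\rangle$ we use the operators
\[
  \calE_a(z) = \sum_{m\in\ZZ+1/2}e^{z(m-a/2)}E_{m-a,m}
    + \frac{\delta_{a0}}{\varsigma(z)},\qquad J_k = \calE_k(0)
\]
of Okounkov and Pandharipande \cite[Section 2]{OP}. Here $E_{l,m}$ is the
normal ordered bilinear that moves a particle from $m$ to $l$. They
satisfy
\begin{equation}
  [\calE_a(z),\calE_b(w)] = \varsigma(aw-bz)\,\calE_{a+b}(z+w).
\label{comm}
\end{equation}
Moreover $\calE_a(z)|0\rangle = 0$ and $\langle0|\calE_{-a}(z) = 0$ for
$a>0$, and $\calE_0(z)$ multiplies both vacua by $1/\varsigma(z)$.

With $\hat{G}|\lambda\rangle = G_\lambda|\lambda\rangle$, the tau function
reads
\[
  Z = \langle0|e^{\sum t_kJ_k/\hbar}\,\hat{G}\,
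      e^{\sum\bar{t}_kJ_{-k}/\hbar}|0\rangle .
\]
The bilinear $E_{m+k/2,m-k/2}$ adds a border strip with contents
$m+j-(k+1)/2$, $1\le j\le k$. Hence $\hat{G}J_{-k} = \tilde{J}_{-k}\hat{G}$,
where
\begin{equation}
  \tilde{J}_{-k} = \int e^{s\zeta+\hbar\eta}\,\calE_{-k}(\hbar\zeta)
     \prod_{j=1}^k\rho(d\xi_j),\quad
  \zeta = \sum_j\xi_j,\quad
  \eta = \sum_j\Bigl(j-\frac{k+1}{2}\Bigr)\xi_j.
\label{Jtilde}
\end{equation}

The connected correlator $\langle O_1\cdots O_n\rangle^\circ$ is the
coefficient of $\varepsilon_1\cdots\varepsilon_n$ in
$\log\langle0|(1+\varepsilon_1O_1)\cdots(1+\varepsilon_nO_n)|0\rangle$,
where the $\varepsilon_i$ commute and $\varepsilon_i^2 = 0$. It is
multilinear. For $n\ge2$ it vanishes if $O_1$ acts on $\langle0|$ by a
scalar. The identity
$(1+\varepsilon O)(1+\varepsilon'O')
=(1+\varepsilon'O')(1+\varepsilon\varepsilon'[O,O'])(1+\varepsilon O)$
gives
\begin{equation}
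  \langle\cdots OO'\cdots\rangle^\circ
  = \langle\cdots O'O\cdots\rangle^\circ
  + \langle\cdots[O,O']\cdots\rangle^\circ .
\label{swap}
\end{equation}
With $n = \ell(\mu)+\ell(\nu)$ we have
\begin{equation}
  F_{\mu\nu} = \frac{\hbar^{2-n}}{|\Aut\mu|\,|\Aut\nu|}
  \Bigl\langle\prod_iJ_{\mu_i}\prod_j\tilde{J}_{-\nu_j}\Bigr\rangle^\circ .
\label{F-conn}
\end{equation}

\subsection{Integral representation}

The next lemma is Johnson's algorithm \cite{Johnson}, run on connected
correlators and with continuous arguments.

\begin{lemma}\label{lem-alg}
Let $n\ge2$, and let $a_1,\dots,a_n$ be integers with sum zero. For
$\zeta_1,\dots,\zeta_n>0$ and $\zeta = \sum_i\zeta_i$,
\[
  \langle\calE_{a_1}(\hbar\zeta_1)\cdots\calE_{a_n}(\hbar\zeta_n)\rangle^\circ
  = \sum\frac{\varsigma(a\hbar\zeta)}{\varsigma(\hbar\zeta)}
    \prod_{l=1}^{n-2}\varsigma(\hbar c_l).
\]
The sum is finite, possibly empty, and its terms are determined by the
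$a_i$. In each term $a$ is a positive integer, the $c_l$ are linear forms
in the $\zeta_i$ with non-negative integer coefficients, and
$a\zeta+\sum_lc_l\le\sum_{i\ne j}|a_i|\zeta_j$.
\end{lemma}

\begin{proof}
If $a_1\le0$, the correlator vanishes. Let $a_1>0$. For $n = 2$,
(\ref{comm}) gives $\varsigma(a_1\hbar\zeta)/\varsigma(\hbar\zeta)$. For
$n\ge3$, choose $i$ with $a_i>0\ge a_{i+1}$ and apply (\ref{swap}) at this
place. In the first term, the number of pairs $j<k$ with $a_j>0\ge a_k$
has decreased. The second term is $\varsigma(\hbar c)$, where
$c = |a_i|\zeta_{i+1}+|a_{i+1}|\zeta_i$, times a correlator of $n-1$
operators in which $(a_i,\zeta_i)$ and $(a_{i+1},\zeta_{i+1})$ are
replaced by their sum. This replacement lowers
$\sum_{j\ne k}|a_j|\zeta_k$ by at least $c$. Induction on $n$ and on the
number of pairs completes the proof.
\end{proof}

If no $a_i$ is zero, both sides are entire in the $\hbar\zeta_i$, so the
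formula remains valid for $\zeta_i\ge0$ and all $\hbar$.

\begin{theorem}\label{thm-pos}
Let $|\mu| = |\nu| = d$ and $n = \ell(\mu)+\ell(\nu)$.
\begin{itemize}
\item[(i)] For an admissible weight there is a positive measure
$m_{\mu\nu}$ on the cone $\{(\zeta,x):|x|\le2d\zeta\}$ such that
\begin{equation}
  F_{\mu\nu}(s,\hbar) = \int e^{s\zeta}\cosh(\hbar x)\,m_{\mu\nu}(d\zeta,dx)
\label{F-int}
\end{equation}
for $\re s<s_*$ and $\hbar\in i\RR$.
\item[(ii)] For the Hurwitz weight,
$F_{\mu\nu} = e^{ds}S(\hbar)^{n-2}P_{\mu\nu}(e^{\hbar/2})$, where
$P_{\mu\nu}$ is a palindromic Laurent polynomial with non-negative
coefficients.
\end{itemize}
\end{theorem}

\begin{proof}
Insert (\ref{Jtilde}) in (\ref{F-conn}) and apply Lemma \ref{lem-alg} to
the integrand. Now $\zeta$ is the sum of all $d$ integration variables,
and $\sum_i|a_i| = 2d$. Since
\[
  \frac{\varsigma(\hbar c)}{\hbar} = \int_{-c/2}^{c/2}e^{\hbar x}dx,\qquad
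  \frac{\varsigma(a\hbar\zeta)}{\varsigma(\hbar\zeta)}
  = \sum_{j=1}^ae^{(j-(a+1)/2)\hbar\zeta},
\]
each term of the lemma, multiplied by $\hbar^{2-n}$, is the Laplace
transform of a positive measure on $|x|\le d\zeta$. Its mass
$a\prod_lc_l$ is a polynomial in the integration variables, and is
therefore integrable against $e^{s\zeta}\rho^{\otimes d}$. The factors
$e^{\hbar\eta}$ translate the measure by at most $d\zeta/2$. As
$F_{\mu\nu}$ is even in $\hbar$, we may replace $e^{\hbar x}$ by
$\cosh(\hbar x)$. This proves (i).

For the Hurwitz weight, $\rho$ is the unit mass at $1$. Then $\eta = 0$,
$\zeta = d$, and the $c_l$ are non-negative integers. So each
$\varsigma(\hbar c_l)/\varsigma(\hbar)$ is a palindromic Laurent
polynomial with non-negative coefficients, and (ii) follows.
\end{proof}

When no proper subsum of $\mu$ equals one of $\nu$, part (ii) is implicit
in \cite{Johnson}. For $\nu = (1^d)$ it shows, in the case of symmetric
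groups, that the polynomials of Douvropoulos, Lewis and Morales \cite{DLM}
have non-negative coefficients, in agreement with their data.

\section{Classical limit of tau function}

\subsection{Zero-free domain and $\hbar$-expansion}

By (\ref{F-int}), $F_{g,\mu\nu}(s)\ge0$ for real $s$. Put
\[
  F_0^+(s,\bst,\bar{\bst})
  = \sum_{\mu,\nu}F_{0,\mu\nu}(\re s)\,|t_\mu\bar{t}_\nu|\in[0,\infty],
\]
and let $\calD$ be the interior of the set where $\re s<s_*$ and
$F_0^+<\infty$. Since $F_0^+$ increases with $\re s$, $|t_k|$ and
$|\bar{t}_k|$, it is locally bounded on $\calD$.

This domain contains the locus $\bst = \bar{\bst} = 0$. Indeed, the proof
of Theorem \ref{thm-pos} writes $F_{0,\mu\nu}$ as a universal polynomial
in $G,G',G'',\dots$ with non-negative coefficients. By Cauchy's estimate
it is dominated by its value for a rescaled monotone weight, and monotone
Hurwitz numbers of genus zero grow at most exponentially in the degree
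\cite{GGN}. For the Hurwitz weight, Theorem \ref{thm-str} will determine
$\calD$ exactly.

\begin{theorem}\label{thm-main}
Let $G$ be admissible and $\hbar\in i\RR\setminus\{0\}$.
\begin{itemize}
\item[(i)] Wherever $F_0^+<\infty$, the series $F$ converges absolutely,
$|F|\le F_0^+$, and $Z = e^{F/\hbar^2}$. In particular $Z\ne0$. Moreover
$F\to F_0$ as $\hbar\to0$.
\item[(ii)] All $F_g$ are holomorphic on $\calD$. For each compact subset
of $\calD$ there is a constant $C$, independent of $\hbar$ and $N$, such
that on this subset
\begin{equation}
  \Bigl|F-\sum_{g<N}\hbar^{2g}F_g\Bigr|\le C^{2N+1}(2N)!\,|\hbar|^{2N},
  \qquad N\ge0.
\label{gevrey}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
For imaginary $\hbar$ we have $|\cosh(\hbar x)|\le1$, so (\ref{F-int})
gives
\begin{equation}
  |F_{\mu\nu}(s,\hbar)|\le F_{0,\mu\nu}(\re s).
\label{domination}
\end{equation}
This proves the convergence, the bound and, by dominated convergence, the
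limit. Replace $t_k$ by $Q^kt_k$. Then $Z$ and $e^{F/\hbar^2}$ are the
same power series in $Q$, and it converges absolutely at $Q = 1$. This
proves (i).

For (ii), choose $\delta>0$ such that
$F_0^+(s+\delta,(e^{k\delta}t_k),\bar{\bst})$ is bounded on the compact
set, say by $B$. The Taylor remainder of $\cosh(\hbar x)$ is at most
$|\hbar x|^{2N}/(2N)!$. On the support of $m_{\mu\nu}$,
\[
  x^{2N}\le(2d\zeta)^{2N}
  \le(2N)!^2\,(2/\delta^2)^{2N}e^{\delta d+\delta\zeta}.
\]
Integrating and summing over $\mu,\nu$, we find that $F_N$ converges
absolutely and uniformly, and that the left side of (\ref{gevrey}) is at
most $B\,(2N)!\,(2|\hbar|/\delta^2)^{2N}$.
\end{proof}

Choosing $N$ near $1/(2C|\hbar|)$ makes the error in (\ref{gevrey})
exponentially small in $1/|\hbar|$.

\subsection{Optimality of domain}

\begin{theorem}\label{thm-opt}
\begin{itemize}
\item[(i)] Let $G$ be admissible, let $s<s_*$ be real and let the times be
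non-negative. Replace $t_k$ by $Q^kt_k$, and suppose that $F_0$ has radius
of convergence $R\in(0,\infty)$ in $Q$. Then $Z$ has no zero in $|Q|<R$
for any $\hbar\in i\RR\setminus\{0\}$, and every neighbourhood of $Q = R$
contains a zero of $Z$ for all sufficiently small such $\hbar$.
\item[(ii)] For the Hurwitz weight, the domain of absolute convergence of
each $F_g$ is exactly $\calD$.
\end{itemize}
\end{theorem}

\begin{proof}
The first claim of (i) is Theorem \ref{thm-main}. Suppose that, along a
sequence $\hbar\to0$, $Z$ has no zero in a disc centred at $R$. The union
of this disc with $|Q|<R$ is simply connected, so $\hbar^2\log Z$ is
holomorphic on it. These functions vanish at $Q = 0$. Since $\hbar^2<0$,
(\ref{Z-bound}) bounds their real parts from below uniformly. They
therefore form a normal family, and any limit continues $F_0$ analytically
to $Q = R$. As $F_0$ has non-negative coefficients, this contradicts
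Pringsheim's theorem.

In Theorem \ref{thm-pos} (ii), both $S(\hbar)$ and
$P_{\mu\nu}(e^{\hbar/2})$ have non-negative Taylor coefficients. Hence
$F_{g,\mu\nu}\ge F_{0,\mu\nu}/(4^g(2g+1)!)$ for real $s$ whenever $n\ge3$.
This excludes only the finitely many pairs $\mu = \nu = (d)$, $d\le K$. So
absolute convergence of $F_g$ implies that of $F_0$. The converse on
$\calD$ is contained in the proof of Theorem \ref{thm-main}.
\end{proof}

Thus no larger domain defined in terms of $\re s$, $|t_k|$ and
$|\bar{t}_k|$ is free of zeros for small $\hbar$. We make no such claim
for times with prescribed phases.

\section{Solution of generalized string equations}

From now on $G(s) = e^s$.

\subsection{Lax and Orlov-Schulman operators}

Let $\Lambda = e^{\hbar\rd_s}$ and
$\Gamma = e^{s-\hbar\rd_s} = e^{s-\hbar/2}\Lambda^{-1}$. Note that
$\Gamma = U\Lambda^{-1}U^{-1}$ for $U = e^{s^2/2\hbar}$. Put
\[
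  E = \exp\Bigl(\hbar^{-1}\sum_kt_k\Lambda^k\Bigr),\qquad
  \bar{E} = \exp\Bigl(\hbar^{-1}\sum_k\bar{t}_k\Gamma^k\Bigr).
\]
We use the standard description of a Toda solution by a factorization
problem (\cite{T84}; see \cite{Trev} for a review and \cite[Section 5]{T18}
for the present case). As formal series in the times, there is a unique
factorization
\[
  E\bar{E} = W^{-1}V,\qquad W = 1+\sum_{n\ge1}w_n\Lambda^{-n},\qquad
  V = \sum_{n\ge0}v_n\Lambda^n .
\]
The dressing operators of the tau function are $W$ and $VU$, and
\begin{equation}
  v_0 = Z(s+\hbar/2)/Z(s-\hbar/2).
\label{v0}
\end{equation}
The Lax operators, their logarithms and the Orlov-Schulman operators are
\begin{align*}
  L &= W\Lambda W^{-1}, & \bar{L}^{-1} &= V\Gamma V^{-1},\\
  \log L &= W\hbar\rd_sW^{-1}, & \log\bar{L}^{-1} &= V(s-\hbar\rd_s)V^{-1},\\
  M &= WsW^{-1}+\sum_kkt_kL^k, &
  \bar{M} &= VsV^{-1}+\sum_kk\bar{t}_k\bar{L}^{-k}.
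\end{align*}
The following logarithmic form of (\ref{str-eq}) is due to Takasaki
\cite{T18}. We include a proof in our normalization.

\begin{lemma}\label{lem-log}
$\log L+\log\bar{L}^{-1} = M = \bar{M}$ and
$[\log L,\log\bar{L}^{-1}] = \hbar$.
\end{lemma}

\begin{proof}
Let $\Omega = WE = V\bar{E}^{-1}$. From $[\Lambda,s] = \hbar\Lambda$ and
$[\Gamma,s] = -\hbar\Gamma$ we get $\Omega s\Omega^{-1} = M = \bar{M}$.
Since $\rd_s$ commutes with $E$ and $s-\hbar\rd_s$ commutes with
$\bar{E}$, conjugation by $\Omega$ sends $\hbar\rd_s$ to $\log L$ and
$s-\hbar\rd_s$ to $\log\bar{L}^{-1}$. Take the sum and the commutator.
\end{proof}

Conjugating $\Gamma = e^{\hbar/2}\Lambda^{-1}e^s$ by $\Omega$ recovers
(\ref{str-eq}).

\subsection{Reduction to integral equations}

We write the logarithms in the symmetric form
\[
  \log L = \hbar\rd_s+\sum_{n\ge1}\Lambda^{-n/2}\alpha_n\Lambda^{-n/2},\qquad
  \log\bar{L}^{-1}
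  = -\hbar\rd_s+\sum_{n\ge0}\Lambda^{n/2}\bar{\alpha}_n\Lambda^{n/2},
\]
and set $\alpha_0 = 0$. By (\ref{v0}),
\begin{equation}
  \bar{\alpha}_0 = s+\hbar\rd_s\log v_0 = s+S(\hbar\rd_s)F''.
\label{alpha0}
\end{equation}

For a sequence $f = (f_0,f_1,\dots)$ of functions of $s$ and integers
$k\ge1$ and $n$, define
\begin{multline}
  D_{k,n}[f](s) = \sum_{l\ge0}\;
  \sum_{\substack{m_1,\dots,m_l\ge1\\ m_1+\cdots+m_l = k-n}}\;
  \int_{0<\theta_1<\cdots<\theta_l<k}
  \exp\Bigl(\int_0^kf_0(s+\hbar x(\theta))\,d\theta\Bigr)\\
  \times\prod_{j=1}^lf_{m_j}(s+\hbar x_j)\,d\theta_1\cdots d\theta_l,
\label{Dkn}
\end{multline}
where
\[
  x(\theta) = \theta-\frac n2-\sum_{\theta_j<\theta}m_j,\qquad
  x_j = x(\theta_j)-\frac{m_j}{2}.
\]
The path $x(\theta)$ goes from $-n/2$ to $n/2$ with unit slope and
downward jumps $m_j$, and $x_j$ is the midpoint of the $j$-th jump. The
sum is finite, and empty for $n>k$. For $n\ge0$ the path stays in
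$[-k,k]$. The involution $x(\theta)\mapsto-x(k-\theta)$ shows that
$D_{k,n}[f]$ is even in $\hbar$ for fixed $f$.

\begin{lemma}\label{lem-dyson}
For $k\ge1$,
\[
  L^k = \sum_n\Lambda^{n/2}D_{k,n}[\alpha]\Lambda^{n/2},\qquad
  \bar{L}^{-k} = \sum_n\Lambda^{-n/2}D_{k,n}[\bar{\alpha}]\Lambda^{-n/2}.
\]
\end{lemma}

\begin{proof}
Let $X = \hbar\rd_s+\sum_{m\ge0}\Lambda^{-m/2}f_m\Lambda^{-m/2}$. For
$T = \sum_{m\ge0}T_m(\theta,s)\Lambda^{\theta-m}$, the equation
$\rd_\theta T = TX$ is the triangular system
\[
  \rd_\theta T_m
  = \sum_{j=0}^mT_{m-j}\,f_j\bigl(s+\hbar(\theta-m+j/2)\bigr).
\]
Its solution with $T|_{\theta=0} = 1$ is found by successive integration,
and gives $T_{k-n}(k,s) = D_{k,n}[f](s+n\hbar/2)$. Apply this to
$T = W\Lambda^\theta W^{-1}$ and $X = \log L$. For the second formula take
$T = Ve^{\theta(s-\hbar\rd_s)}V^{-1}$ and $X = \log\bar{L}^{-1}$, reverse
the sign of $\hbar$, and use the evenness of $D_{k,n}$.
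\end{proof}

We now take the negative powers of $\Lambda$ in
$\log L+\log\bar{L}^{-1} = \bar{M}$, and the non-negative powers in
$\log L+\log\bar{L}^{-1} = M$. Since $(VsV^{-1})_{<0} = 0$ and
$(WsW^{-1})_{\ge0} = s$, this yields
\begin{equation}
  \alpha_n = \sum_kk\bar{t}_kD_{k,n}[\bar{\alpha}]\quad(n\ge1),\qquad
  \bar{\alpha}_n = \delta_{n0}s+\sum_kkt_kD_{k,n}[\alpha]\quad(n\ge0).
\label{system}
\end{equation}
In particular $\alpha_n = \bar{\alpha}_n = 0$ for $n>K$. The system makes
sense at $\hbar = 0$, where $D_{k,n}[f]$ is the coefficient of $p^{k-n}$
in $\exp(k\sum_mf_mp^m)$. It then becomes the classical system of
\cite[Section 6]{T12}:
\begin{equation}
\begin{gathered}
  \alpha_n = \sum_kk\bar{t}_k(\bar{\calL}^{-k})_{-n},\qquad
  \bar{\alpha}_n = \delta_{n0}s+\sum_kkt_k(\calL^k)_n,\\
  \calL = p\exp\Bigl(\sum_{m\ge1}\alpha_mp^{-m}\Bigr),\qquad
  \bar{\calL}^{-1} = p^{-1}\exp\Bigl(\sum_{m\ge0}\bar{\alpha}_mp^m\Bigr).
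\end{gathered}
\label{cl-system}
\end{equation}
Here $(\;)_n$ is the coefficient of $p^n$. By the {\it unknowns} of these
systems we mean $\alpha_n$ and $\bar{\alpha}_n-\delta_{n0}s$.

\subsection{Convergence of solution}

\begin{theorem}\label{thm-str}
\begin{itemize}
\item[(i)] The system (\ref{system}) has a unique solution in formal power
series of the times. Each unknown has the form
\begin{equation}
  \sum_{\mu,\nu}t_\mu\bar{t}_\nu\,e^{|\nu|s}
  \int\cosh(\hbar x)\,\pi_{\mu\nu}(dx),
\label{alpha-int}
\end{equation}
where $\pi_{\mu\nu}$ is a finite positive measure on
$|x|\le(|\mu|+|\nu|)|\nu|$. Only terms with $|\nu|-|\mu| = n$ occur in
$\alpha_n$, and only terms with $|\mu|-|\nu| = n$ in $\bar{\alpha}_n$.
\item[(ii)] $\calD$ is the interior of the set of points for which
(\ref{cl-system}), taken at $(\re s,|t_k|,|\bar{t}_k|)$, has a solution
with non-negative unknowns.
\item[(iii)] On $\calD$ the series (\ref{alpha-int}) converge absolutely
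for all $\hbar\in i\RR$, and their $\hbar$-expansions satisfy estimates of
the form (\ref{gevrey}). The coefficients of $L$, $\bar{L}^{-1}$ and
$M = \bar{M}$ are holomorphic on $\calD$ and tend to their classical
values as $\hbar\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Every term on the right of (\ref{system}), apart from $s$, is
multiplied by a time variable. So the coefficients are determined
recursively, and they are even in $\hbar$. By (\ref{Dkn}), a coefficient
is built from earlier ones by products, real multiples of $\hbar$ as
shifts of $s$, and integration against positive measures. The summand $s$
of $\bar{\alpha}_0$ contributes the factor
$\exp(ks+\hbar\int_0^kx(\theta)d\theta)$ that accompanies $\bar{t}_k$.
These operations preserve Laplace transforms of positive measures, and the
relation between $|\mu|$ and $|\nu|$ follows by induction. In a term
coming from $t_k$ or $\bar{t}_k$, the earlier coefficients contribute at
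most $(|\mu|+|\nu|-k)|\nu|$ to $|x|$. The shifts and the factor just
mentioned contribute at most $k|\nu|$. This gives the bound on the
support.

(ii) Let $s$ be real and the times non-negative. Iteration of
(\ref{cl-system}), starting from zero unknowns, increases to the sums of
the series (\ref{alpha-int}) at $\hbar = 0$. It stays below every
non-negative solution. Thus such a solution exists if and only if all
these series converge. In that case $F_0'' = \bar{\alpha}_0-s$ is finite,
and hence so is $F_0$.

Conversely, a point of $\calD$ is dominated by a real point of $\calD$ at
which all $2K$ times are positive. There $F_0''$ is finite, and
(\ref{cl-system}) gives $F_0''\ge n^2t_n\alpha_n$. So all $\alpha_n$
converge. The remaining unknowns are polynomials in them.

(iii) For imaginary $\hbar$, each term of (\ref{alpha-int}) is dominated
by its classical value, and the classical series converge on $\calD$ by
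the proof of (ii). On the support of $\pi_{\mu\nu}$ we have
$|x|\le(K+2)|\nu|^2$, and
$|\nu|^{4N}\le16^N(2N)!^2\delta^{-4N}e^{\delta|\nu|}$ for any $\delta>0$.
The estimates follow as in Theorem \ref{thm-main}. The last claim follows
from Lemmas \ref{lem-log} and \ref{lem-dyson}, because $\calD$ is
invariant under imaginary translations of $s$.
\end{proof}

\subsection{Simple Hurwitz numbers}

If $\bar{t}_k = 0$ for $k>1$, then (\ref{cl-system}) reduces to one
equation for $\alpha_1$. The criterion of Theorem \ref{thm-str} (ii)
becomes
\[
  |\bar{t}_1e^s|<\sup_{a>0}\;
  a\exp\Bigl(-\sum_k\frac{k^{k+1}}{k!}|t_k|a^k\Bigr).
\]
For $K = 1$ it reads $|z|<1/e$, where $z = t_1\bar{t}_1e^s$. This is the
disc of convergence of the Lambert function. By Theorem \ref{thm-opt}, the
smallest modulus of a zero of $Z$ in the variable $z$ is at least $1/e$
for all imaginary $\hbar$, and tends to $1/e$ as $\hbar\to0$.

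For $K = 1$, (\ref{alpha0}) and (\ref{system}) give $F'' = t_1\alpha_1$
and the known Toda equation \cite{Okounkov,DYZ}
\[
  F'' = z\exp\bigl(S(\hbar\rd_s)^2F''\bigr).
\]
Write $F'' = \sum_df_d(\hbar)z^d$, so that $f_1 = 1$. Keeping only the
linear term of the exponential, we see that $f_{d+1}$ dominates
$(1+d^2\hbar^2/12)f_d$ coefficientwise in $\hbar$. Therefore, for any $K$,
real $s$ and non-negative times,
\[
  F_g\ge\frac{g!^2}{12^g(g+1)^2}\,(t_1\bar{t}_1e^s)^{g+1}.
\]
As $g!^2\ge4^{-g}(2g)!$, the estimate (\ref{gevrey}) is optimal up to the
value of $C$ when $t_1\bar{t}_1>0$.

\section{Double scaling limit at critical point}

In this section the times are fixed and non-negative, with $\bst\ne0$ and
$\bar{\bst}\ne0$. Let $r$ be the greatest common divisor of the indices of
all non-zero times.

\subsection{Local form of string equations}

Introduce the Laurent polynomials
\[
  \alpha = \sum_m\alpha_mp^{-m},\quad
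  \bar{\alpha} = \sum_n\bar{\alpha}_np^n,\quad
  u = 1-\sum_mm\alpha_mp^{-m},\quad
  \bar{u} = 1-\sum_nn\bar{\alpha}_np^n .
\]
The product of $\Lambda^{-m/2}\alpha_m\Lambda^{-m/2}$ and
$\Lambda^{n/2}\bar{\alpha}_n\Lambda^{n/2}$ is
$\Lambda^{(n-m)/2}P_{mn}(\mp\hbar/2)\Lambda^{(n-m)/2}$, where
$P_{mn}(\theta) = \alpha_m(s+n\theta)\bar{\alpha}_n(s+m\theta)$. The upper
sign is for this order of the factors, the lower sign for the opposite
one. The commutation relation of Lemma \ref{lem-log} thus says that
\begin{equation}
  \alpha'+\bar{\alpha}'
  -\sum_{m,n}p^{n-m}\,\frac{P_{mn}(\hbar/2)-P_{mn}(-\hbar/2)}{\hbar} = 1.
\label{local}
\end{equation}
At $\hbar = 0$ this is
\begin{equation}
  \bar{u}\alpha'+u\bar{\alpha}' = 1.
\label{cl-local}
\end{equation}

\subsection{Singularity of classical solution}

Superscripts $(0)$ and $(1)$ denote the coefficients of $\hbar^0$ and
$\hbar^2$. The proof of (i) below follows the standard analysis of
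positive systems of functional equations \cite{Drmota}.

\begin{lemma}\label{lem-crit}
$F_0$ has a finite abscissa of convergence $s_c$ in $s$, and the following
hold.
\begin{itemize}
\item[(i)] The series $\alpha_n^{(0)},\bar{\alpha}_n^{(0)}$ converge for
$\re s<s_c$, and are holomorphic functions of $\sqrt{s_c-s}$ near $s_c$.
There is $\gamma>0$ such that
\begin{equation}
  F_0''(s) = F_0''(s_c)-\gamma\sqrt{s_c-s}+O(s_c-s).
\label{gamma}
\end{equation}
\item[(ii)] $\alpha_n^{(1)}$ and $\bar{\alpha}_n^{(1)}$ are
$O((s_c-s)^{-2})$ as $s\uparrow s_c$.
\item[(iii)] Let $u_c,\bar{u}_c$ be the classical values of $u,\bar{u}$ at
$s_c$. There is $p_c>0$ such that their common zeros are the solutions of
$p^r = p_c^r$. These zeros are simple.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the superscript $(0)$. Let $I$ and $\bar{I}$ be the sets of
$n\ge1$ for which $\alpha_n$, respectively $\bar{\alpha}_n$, is not
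identically zero. By (\ref{cl-system}), $n\in I$ if and only if $k-n$ is a
possibly empty sum of elements of $\bar{I}$ for some $k$ with
$\bar{t}_k>0$. So if $n\in I$, $m\in\bar{I}$ and $n>m$, then $n-m\in I$.
The same holds with the roles exchanged. It follows that $I$ and $\bar{I}$
have the same minimum, and that each consists of the multiples of this
minimum up to its own maximum. The minimum divides the index of every
non-zero time, and is a multiple of $r$ by Theorem \ref{thm-str} (i). So
it equals $r$.

Let $y = (\alpha_n)_{n\in I\cap\bar{I}}$. The unknowns
$\bar{\alpha}_n-\delta_{n0}s$ are polynomials in $y$, and eliminating them
leaves a system $y = \Phi(s,y)$. Here $\Phi$ is entire in $e^s$ and $y$,
has non-negative Taylor coefficients, and vanishes at $e^s = 0$. Keeping
only the dependence through $\bar{\alpha}_0$, we get along the solution
\[
  \frac{\rd\Phi_n}{\rd s}\ge\alpha_n,\qquad
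  \frac{\rd\Phi_n}{\rd y_m}\ge\alpha_n\bar{\alpha}_m,\qquad
  \frac{\rd^2\Phi_n}{\rd y_m\rd y_l}
    \ge\alpha_n\bar{\alpha}_m\bar{\alpha}_l .
\]
All these bounds are strictly positive for real $s$.

(i) Let $s_c$ be the abscissa of convergence of $y$. The implicit function
theorem at $e^s = 0$ shows that $s_c>-\infty$. For real $s<s_c$ we have
$(1-\Phi_y)y' = \Phi_s>0$ and $y'>0$. Hence $\Phi_y$ has spectral radius
less than $1$, and so $\alpha_n\bar{\alpha}_n<1$ for
$n\in I\cap\bar{I}$. Now $\bar{\alpha}_n$ is positive and non-decreasing,
and $\alpha_n$ is a non-constant series in $e^s$ with non-negative
coefficients. Therefore $s_c<\infty$, and $y$ has a finite limit $y_c$ at
$s_c$.

At $(s_c,y_c)$ the spectral radius equals $1$. Otherwise $y$ would be
analytic at $s_c$, contrary to Pringsheim's theorem. By the
Perron-Frobenius theorem, $1$ is a simple eigenvalue with positive left
and right eigenvectors $\ell$ and $v$. Since $\ell\Phi_s>0$, the solutions
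of $y = \Phi(s,y)$ near $(s_c,y_c)$ form an analytic curve. It has a
parameter $\sigma$ with
\[
  y = y_c-\sigma v+O(\sigma^2),\qquad
  (\ell\Phi_s)(s_c-s) = \tfrac12\,\ell\Phi_{yy}(v,v)\,\sigma^2+O(\sigma^3).
\]
Thus $y$ is holomorphic in $\sqrt{s_c-s}$, and the coefficient of
$\sqrt{s_c-s}$ in each component is negative. All unknowns are entire
functions of $(s,y)$, and $F_0'' = \bar{\alpha}_0-s$ has positive
derivatives in $y$. This proves (i), and shows that $s_c$ is also the
abscissa of $F_0$.

(ii) Put $\delta = s_c-s$. The series in question converge for $s<s_c$ by
the support bound of Theorem \ref{thm-str}. For fixed $f$, the coefficient
of $\hbar^2$ in $D_{k,n}[f]$ is a combination of $f_m''$ and $f_m'f_l'$
with coefficients entire in $f$. For the classical solution it is
$O(\delta^{-3/2})$ by (i). The $\hbar^2$ part of (\ref{system}) therefore
gives $(1-\Phi_y)y^{(1)} = O(\delta^{-3/2})$. The matrix
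$(1-\Phi_y)^{-1}$ has non-negative entries, and it sends $\Phi_s$, which
is bounded below, to $y' = O(\delta^{-1/2})$. So its entries are
$O(\delta^{-1/2})$, and $y^{(1)} = O(\delta^{-2})$. The other unknowns are
linear in $y^{(1)}$ with bounded coefficients, up to $O(\delta^{-3/2})$.

(iii) For $s\le s_c$, $u$ has a unique positive zero $p(s)$. Put
$p_c = p(s_c)$. By (\ref{cl-local}), $\bar{u} = 1/\alpha'$ at $p(s)$, and
this tends to $0$ as $s\uparrow s_c$. Hence $\bar{u}_c(p_c) = 0$. By the
triangle inequality, the zeros of $u_c$ lie in $|p|\le p_c$ and those of
$\bar{u}_c$ in $|p|\ge p_c$. Equality requires $p^r = p_c^r$, because
$r\in I\cap\bar{I}$. Finally, $u_c$ and $\bar{u}_c$ depend only on $p^r$
and have non-zero derivatives at $p_c$.
\end{proof}

\subsection{Convergence to tritronqu\'ee solution}

The tritronqu\'ee solution $Y$ of the first Painlev\'e equation
\begin{equation}
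  \frac{d^2Y}{dX^2} = 6Y^2-X
\label{PI}
\end{equation}
is the one with $Y\sim-\sqrt{X/6}$ as $X\to\infty$ in $|\arg X|<4\pi/5$.
On the positive axis it satisfies $Y = -\sqrt{X/6}+O(X^{-2})$ \cite{JK}.

This last estimate already characterizes $Y$. The difference $w$ of two
solutions that satisfy it is $O(X^{-2})$ and solves
$w''+(\sqrt{24X}+O(X^{-2}))w = 0$. By the Liouville-Green approximation
\cite[Chapter 6]{Olver}, every non-zero solution of this equation has
$\limsup X^{1/8}|w|>0$. So $w = 0$.

\begin{theorem}\label{thm-PI}
Let $\hbar = i\epsilon^5$ with $\epsilon>0$. Let $\gamma$ be as in
(\ref{gamma}), and put $\kappa = (6\gamma^2/r^2)^{1/5}$. Then
\[
  \lim_{\epsilon\to0}
  \frac{F''(s_c-\epsilon^4x)-F_0''(s_c)}{\epsilon^2}
  = r\kappa^2\,Y(\kappa x),
\]
uniformly on compact subsets of $\re x>0$.
\end{theorem}

\begin{proof}
{\it Step 1: compactness.} Let $\alpha_n^c,\bar{\alpha}_n^c$ be the
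classical values at $s_c$. Put $s = s_c-\epsilon^4x$ and
\[
  \alpha_n = \alpha_n^c+\epsilon^2\phi_n(x),\qquad
  \bar{\alpha}_n = \bar{\alpha}_n^c+\epsilon^2\bar{\phi}_n(x).
\]
Since $|\cosh(\hbar x)-1|\le|\hbar|^2x^2/2$ for real $x$,
(\ref{alpha-int}) gives
$|\alpha_n(s)-\alpha_n^{(0)}(s)|\le|\hbar|^2\alpha_n^{(1)}(\re s)$, and
likewise for $\bar{\alpha}_n$. By Lemma \ref{lem-crit}, each of
$\phi_n,\bar{\phi}_n$ is therefore of the form
\begin{equation}
  \mathrm{const}\cdot\sqrt{x}+O((\re x)^{-2})+o(1).
\label{apriori}
\end{equation}
The constant in the $O$-term is independent of $x$ and $\epsilon$, and
$o(1)$ tends to zero locally uniformly as $\epsilon\to0$. For
$\bar{\phi}_0$ the first term is $-\gamma\sqrt{x}$. By Montel's theorem,
every sequence $\epsilon\to0$ has a subsequence along which all
$\phi_n,\bar{\phi}_n$ converge, with their derivatives, in $\re x>0$. We
shall show that the limit of $\bar{\phi}_0$ is $r\kappa^2Y(\kappa x)$.

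{\it Step 2: expansion of (\ref{local}).} Write
$\phi = \sum_m\phi_mp^{-m}$, $\bar{\phi} = \sum_n\bar{\phi}_np^n$ and
$\vartheta = p\rd_p$. Then $u = u_c+\epsilon^2\vartheta\phi$ and
$\bar{u} = \bar{u}_c-\epsilon^2\vartheta\bar{\phi}$. For $j\ge1$, the
$j$-th derivatives of $\alpha_m$ and $\bar{\alpha}_n$ in $s$ are
$O(\epsilon^{2-4j})$, locally uniformly in $x$. The difference quotient in
(\ref{local}) is thus
$P_{mn}'(0)+\hbar^2P_{mn}'''(0)/24+O(\epsilon^2)$, where
\[
  \hbar^2P_{mn}'''(0) = n^3\bar{\alpha}_n^c\,\rd_x^3\phi_m
    +m^3\alpha_m^c\,\rd_x^3\bar{\phi}_n+O(\epsilon^2).
\]
The terms $P_{mn}'(0)$ combine with $\alpha'+\bar{\alpha}'$ into the left
side of (\ref{cl-local}). We obtain
\begin{multline}
  -\epsilon^{-2}\bigl(\bar{u}_c\phi_x+u_c\bar{\phi}_x\bigr)
  +(\vartheta\bar{\phi})\phi_x-(\vartheta\phi)\bar{\phi}_x\\
  +\frac1{24}\bigl((\vartheta^2\bar{u}_c)\phi_{xxx}
     +(\vartheta^2u_c)\bar{\phi}_{xxx}\bigr) = 1+O(\epsilon^2).
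\label{scaled}
\end{multline}

{\it Step 3: leading order.} From now on $\phi$ and $\bar{\phi}$ denote
the limits. By (\ref{scaled}), $\bar{u}_c\phi+u_c\bar{\phi}$ does not
depend on $x$. By (\ref{apriori}) it is a multiple of $\sqrt{x}$ plus
$O(x^{-2})$ on the positive axis, so it vanishes. Consider
\[
  h = \phi/u_c = -\bar{\phi}/\bar{u}_c .
\]
By Theorem \ref{thm-str} (i), this is a rational function of $p^r$. It
vanishes at $p = \infty$ and equals $-\bar{\phi}_0$ at $p = 0$. By Lemma
\ref{lem-crit} (iii), its only possible poles are simple poles at
$p^r = p_c^r$. With $\bar{\phi}_0 = rf(x)$ and $p = p_ce^\omega$, it
follows that
\[
  h = \frac{rf}{e^{r\omega}-1} = \frac f\omega-\frac{rf}2+O(\omega).
\]

{\it Step 4: next order.} Put $A_j = \sum_nn^j\alpha_n^cp_c^{-n}$ and
$\bar{A}_j = \sum_nn^j\bar{\alpha}_n^cp_c^n$. Then
\begin{align*}
  u_c &= A_2\omega-\tfrac12A_3\omega^2+\cdots, &
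  \phi &= f\bigl(A_2-\tfrac12(A_3+rA_2)\omega+\cdots\bigr),\\
  \bar{u}_c &= -\bar{A}_2\omega-\tfrac12\bar{A}_3\omega^2+\cdots, &
  \bar{\phi} &= f\bigl(\bar{A}_2+\tfrac12(\bar{A}_3-r\bar{A}_2)\omega+\cdots\bigr).
\end{align*}
At $p = p_c$ the first term of (\ref{scaled}) is zero for every
$\epsilon$. Setting $p = p_c$ and then passing to the limit gives
\[
  \frac{\Delta}{24}\,(12ff_x-f_{xxx}) = 1,\qquad
  \Delta = A_2\bar{A}_3+A_3\bar{A}_2>0.
\]
Hence $f_{xx} = 6f^2-24x/\Delta+c$ for a constant $c$. By
(\ref{apriori}), $f = -(\gamma/r)\sqrt{x}+O((\re x)^{-2})$, and Cauchy's
estimate gives $f_{xx} = O(x^{-3/2})$ on the positive axis. Comparing the
two sides as $x\to+\infty$, we find $c = 0$ and
$24/\Delta = 6\gamma^2/r^2 = \kappa^5$. So $\kappa^{-2}f(X/\kappa)$ solves
(\ref{PI}) and equals $-\sqrt{X/6}+O(X^{-2})$ on the positive axis. It is
therefore $Y$. Since the limit does not depend on the subsequence,
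$\bar{\phi}_0\to r\kappa^2Y(\kappa x)$ as $\epsilon\to0$.

{\it Step 5: the free energy.} For imaginary $\hbar$ we have
$|S(d\hbar)-1|\le d^2|\hbar|^2/24$. By (\ref{alpha0}), (\ref{domination})
and Lemma \ref{lem-crit} (i),
\[
  |F''-(\bar{\alpha}_0-s)|\le\frac{|\hbar|^2}{24}\,F_0''''(\re s)
  = O(\epsilon^4).
\]
As $\bar{\alpha}_0^c = s_c+F_0''(s_c)$, the quotient in the theorem equals
$\bar{\phi}_0+O(\epsilon^2)$.
\end{proof}

The limit depends on the times only through $r$ and the genus zero
constant $\gamma$. For example, for $K = 1$ and $t_1 = \bar{t}_1 = 1$ the
classical equation is $F_0'' = e^{s+F_0''}$. Then $s_c = -1$,
$F_0''(s_c) = 1$, $\gamma = \sqrt2$ and $\kappa = 12^{1/5}$.

\end{document}
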